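\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}

\title{A Polynomial Kernel for Directed Feedback Vertex Set on Digraphs of Bounded Genus}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Polynomial Kernel for DFVS on Digraphs of Bounded Genus}
\authorrunning{Claude}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
In the Directed Feedback Vertex Set problem (DFVS), we must decide whether all directed cycles of a digraph can be destroyed by deleting at most $k$ vertices. The existence of a polynomial kernel was a central open question about this problem. In 2026 it was answered negatively for general digraphs, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and positively for planar digraphs. Planar algorithms rely on the duality between acyclicity and strong connectivity, which already fails on the torus. We prove that, for every fixed $g$, DFVS has a polynomial kernel on digraphs of genus at most $g$. More strongly, for arbitrary vertex weights, we compute in polynomial time a set of $k^{\mathcal O_g(1)}$ vertices that contains a minimum-weight solution of size at most $k$.
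\end{abstract}

\section{Introduction}

A \emph{directed feedback vertex set} (dfvs) of a digraph is a set of vertices that meets every directed cycle. The Directed Feedback Vertex Set problem (DFVS) asks for a dfvs of size at most $k$. It is NP-complete \cite{karp}, and Chen et al.\ \cite{chen} proved it fixed-parameter tractable. Their running time was improved by Lokshtanov, Ramanujan and Saurabh \cite{lrs}, and then by Xiong and Xiao \cite{xx} to $\mathcal O(k!2^{o(k)}(n+m))$. Two questions have guided this line of work: whether the factor $k!$ can be made single-exponential, and whether DFVS has a \emph{polynomial kernel}. Such a kernel is a polynomial-time algorithm that turns an instance into an equivalent one of size polynomial in $k$. This paper is about the second question.

For a long time, the main positive results used parameters larger than $k$. One is the feedback vertex number of the underlying undirected graph, which also gives a linear kernel on every fixed surface \cite{begor}. Another is $k$ plus the size of a modulator to bounded treewidth \cite{wannabe}. The picture changed in 2026. Two papers showed that DFVS has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ \cite{kk-lower,nokernel}, while Sheng and Xiao \cite{sx} gave a polynomial kernel for planar digraphs. In the same year Lokshtanov, Saurabh and Xue \cite{lsx} gave single-exponential algorithms for the planar case. What remains is to find out how far beyond the plane polynomial kernels exist.

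We show that they exist on every orientable surface. The \emph{genus} of a digraph is the orientable genus of its underlying graph. We solve the following problem, which asks for more than a kernel.

\begin{problem}[DFVS Marking]
Given a digraph $G$, nonnegative integer vertex weights $\omega$ and an integer $k$, find a set $M\subseteq V(G)$ such that for every dfvs $X$ with $|X|\le k$ there is a dfvs $X'\subseteq M$ with $|X'|\le|X|$ and $\omega(X')\le\omega(X)$.
\end{problem}

\begin{theorem}\label{thm:mark}
For every $g$ there are a constant $c_g$ and a polynomial-time algorithm that solves DFVS Marking on digraphs of genus at most $g$ with $|M|\le(k+2)^{c_g}$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
For every fixed $g$, DFVS has a polynomial kernel on digraphs of genus at most $g$.
\end{theorem}

As far as we know, this was open even for the torus. We do not improve the running time of DFVS on general digraphs. The constant $c_g$ is very large, and we do not treat non-orientable surfaces.

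We now explain the difficulty and the main idea. In the plane, deleting a set of arcs makes a digraph acyclic exactly when making the corresponding dual arcs two-way makes the dual strongly connected \cite{ly}. On the torus this is false. A toroidal grid with all rows directed right and all columns directed up has many cycles, although its dual is strongly connected. The dual must also contain directed cycles in all homological directions. These cycles can wind around the surface an unbounded number of times, and they share deleted arcs with each other and with the rest of the solution. So a solution cannot simply be split into shortest dual paths.

Our proof has three parts. First, we choose polynomially many faces as \emph{terminals}. Second, we show that each deleted arc that needs attention lies in a dual subgraph with $\mathcal O_g(1)$ branch points and terminal ends that can be exchanged on its own. We build it from the level curves of a topological order of the solution. Third, we show that only polynomially many homology classes of primal cycles have to be tested. The exchangeable subgraphs then fall into polynomially many types, which are the cells of a hyperplane arrangement in bounded dimension. We mark one cheapest subgraph of each type.

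Several tools come from earlier work. Turning vertices into arcs and passing to the dual is the approach of the planar algorithms \cite{lsx,sx}, and kernels for the dual augmentation problem were studied in \cite{kk-sca}. We claim no novelty for Section~\ref{sec:arcs} or Lemma~\ref{lem:merge}, which belong to this planar part of the problem. Homology covers were used for undirected cuts by Erickson and Nayyeri \cite{en}. The idea of Lemma~\ref{lem:cover} goes back to Hempel \cite{hempel}, and Lemma~\ref{lem:sweep} is a discrete form of a standard Morse-theoretic sweep.

\section{Preliminaries}

Walks, paths and cycles are directed unless we call them undirected. Paths and cycles repeat no vertex. Components are weak components unless we call them strong. A \emph{dfas} is a set of arcs that meets every cycle. Circulations are real and may take negative values. The number $g$ is fixed throughout. A quantity is \emph{bounded} if it is at most a function of $g$, and it is $\poly(k)$ if it is at most $(k+2)^c$ for a bounded $c$.

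We use the following known results. A set of vectors \emph{positively spans} a space if every vector of the space is a nonnegative combination of them.

\begin{proposition}[\cite{seymour,enss}]\label{prop:apx}
If a digraph has a dfvs of size $k$, then one of size $\mathcal O(k^2)$ can be found in polynomial time.
\end{proposition}

\begin{proposition}[\cite{mohar,mt}]\label{prop:embed}
A connected graph of genus at most $g$ can be cellularly embedded, in polynomial time, in an orientable surface of genus at most $g$.
\end{proposition}

\begin{proposition}[see \cite{davis,matousek}]\label{prop:convex}
In $\mathbb R^d$ the following hold.
\begin{enumerate}
\item A nonnegative combination of vectors is a nonnegative combination of at most $d$ of them.
\item A set that positively spans $\mathbb R^d$ has a subset of size at most $2d$ that does so.
\item For fixed $d$, any $q$ affine functions take $\mathcal O(q^d)$ different sign vectors.
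\end{enumerate}
\end{proposition}

\subparagraph*{Duality.}
Let $D$ be a digraph cellularly embedded in a closed orientable surface $\Sigma$. Homology has real coefficients unless stated otherwise. The intersection form $\alpha\cdot\beta$ on $H_1(\Sigma)$ is nondegenerate, and it vanishes on classes with disjoint representatives. We write $I^\perp$ for the orthogonal complement of a subspace $I$. A simple closed curve is null-homologous exactly when it is separating.

The \emph{dual} $H$ has a vertex for every face of $D$. For every arc $a$ of $D$ it has a \emph{free arc} $a^*$ that crosses $a$ from left to right. The reverse of $a^*$ is the \emph{paid arc} $\bar a$. For a set $F$ of arcs, let $H_F=H+\{\bar a: a\in F\}$. For a walk $P$ made of free and paid arcs and a circulation $C$ of $D$, let
\[
\langle P,C\rangle=\sum_a C(a)\bigl(\text{number of uses of $a^*$ in $P$}-\text{number of uses of $\bar a$ in $P$}\bigr).
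\]
We identify a cycle with its indicator vector. The following facts are standard.

\begin{description}
\item[(D1)] If $C$ is a cycle and $\langle P,C\rangle<0$, then $P$ uses $\bar a$ for some arc $a$ of $C$.
\item[(D2)] If $P$ is closed, then $\langle P,C\rangle$ is the intersection number of the two homology classes.
\item[(D3)] The null-homologous circulations are exactly the functions $C(a)=\psi(\mathrm{head}(a^*))-\psi(\mathrm{tail}(a^*))$, where $\psi$ is a function on the faces. For these, $\langle P,C\rangle=\psi(\mathrm{end}(P))-\psi(\mathrm{start}(P))$.
\item[(D4)] For $U\subseteq V(D)$, the arcs $a^*$ with $a$ leaving $U$ and the arcs $\bar a$ with $a$ entering $U$ form a null-homologous circulation.
\end{description}

\begin{observation}\label{obs:strong}
If $F$ is a dfas of $D$, then $H_F$ is strongly connected.
\end{observation}
\begin{proof}
Apply (D4) to the initial segments of a topological order of $D-F$. This shows that the two faces at any arc lie in one strong component. The dual is connected.
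\end{proof}

\subparagraph*{The cover.}
Let $\Lambda=H_1(\Sigma;\mathbb Z_2)$, and let $\wt\Sigma\to\Sigma$ be the connected regular cover with deck group $\Lambda$. A closed curve lifts to a closed curve exactly when its class in $\Lambda$ is zero. If $\Sigma$ has genus at most $g$, then $|\Lambda|$ and the genus of $\wt\Sigma$ are bounded. A tilde over an embedded graph denotes its preimage. Facts (D1)--(D4) also hold in $\wt\Sigma$, and the full preimage of a null-homologous circulation is null-homologous.

\begin{lemma}\label{lem:cover}
If $C$ is a non-contractible simple closed curve in $\Sigma$, then no component of its preimage is null-homologous in $\wt\Sigma$.
\end{lemma}
\begin{proof}
If $C$ is non-separating, each component projects to a nonzero multiple of the nonzero class of $C$. Otherwise both sides of $C$ have positive genus, and they give a splitting $\Lambda=\Lambda_1\oplus\Lambda_2$ into nontrivial groups. The components over the two sides correspond to the cosets of $\Lambda_1$ and of $\Lambda_2$. The lifts of $C$ correspond to the elements of $\Lambda$, and each joins the two cosets containing it. This incidence graph is complete bipartite with at least two vertices on each side, so it has no bridge. Hence no lift of $C$ is separating.
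\end{proof}

\section{From Vertices to Arcs}\label{sec:arcs}

We first reduce DFVS Marking to a problem about arcs. A face is \emph{directed} if its boundary is a closed directed walk.

\begin{lemma}\label{lem:pre}
It suffices to prove Theorem~\ref{thm:mark} for strongly connected loopless digraphs with at least one arc that are given with a dfvs of size $\poly(k)$ and a cellular embedding of genus at most $g$ with $\poly(k)$ directed faces.
\end{lemma}
\begin{proof}
Remove parallel arcs. By Proposition~\ref{prop:apx}, we either find a dfvs $W_0$ of size $\mathcal O(k^2)$ or may return $M=\emptyset$.

Let $w\in W_0$. Suppose that $w$ has a loop, or that $G-(W_0\setminus\{w\})$ has $k+1$ cycles that pairwise meet only in $w$. Then $w$ is in every dfvs of size at most $k$, and we call it \emph{forced}. Otherwise Menger's theorem gives a set $C_w\not\ni w$ of at most $k$ vertices that meets all cycles of $G-(W_0\setminus\{w\})$. Put the forced vertices into $M$ and delete them. Let $W$ consist of the remaining vertices of $W_0$ and all the sets $C_w$. Now every cycle contains at least two vertices of $W$. At most $|W|$ strong components contain an arc, and they can be treated separately. So assume that $G$ is strongly connected.

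Every component of $G-W$ has at least two neighbors in $W$. Call it \emph{small} if it has exactly two. For each ordered pair $(u,v)$ in $W$, keep $k+1$ small components that contain the interior of a $u$--$v$ path, or all of them if there are fewer. Delete the small components that were not kept. A passage from $u$ to $v$ through a deleted component can be rerouted through a kept one, even after any $k$ vertices are removed. Thus the new digraph is strongly connected, and each of its dfvs's of size at most $k$ is a dfvs of the old one. We continue with the new digraph and embed it by Proposition~\ref{prop:embed}.

Inside each directed face, draw an edge between two distinct vertices of $W$ on its boundary. This gives a graph on $W$ with $d$ edges, where $d$ is the number of directed faces. Assume $d\ge2$. Every face of this graph that is an open disc has length at least three, unless it is bounded by two parallel edges $uv$. In that case the two edges lie in different faces of $G$. So the disc contains an arc between $u$ and $v$, or a small component attached to $u$ and $v$. Hence there are $d_2\le|W|^2(k+2)$ discs of this kind. Faces that are not discs have nonpositive Euler characteristic, so Euler's formula gives $d\le|W|+2g+d_2+2d/3$. Thus $d$ is $\poly(k)$.
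\end{proof}

\begin{problem}[Arc Marking]
We are given $k$ and a strongly connected loopless digraph $D$ with at least one arc, cellularly embedded in a surface $\Sigma$ of genus at most $g$. Some arcs are \emph{special}, and some other arcs are \emph{ordinary} and have nonnegative weights. A face incident with a special arc is a \emph{terminal}. We are promised that:
\begin{description}
\item[(A1)] there are $\poly(k)$ special arcs, and every cycle contains one;
\item[(A2)] all faces at a vertex of degree greater than three are terminals.
\end{description}
A \emph{solution} is a dfas that consists of special arcs and at most $k$ ordinary arcs. A solution $F'$ \emph{dominates} a solution $F$ if its special arcs belong to $F$, and its ordinary arcs exceed those of $F$ neither in number nor in total weight. The task is to mark $\poly(k)$ ordinary arcs so that every solution is dominated by one whose ordinary arcs are all marked.
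\end{problem}

\begin{lemma}\label{lem:reduce}
A polynomial-time algorithm for Arc Marking implies Theorem~\ref{thm:mark}.
\end{lemma}
\begin{proof}
Let $G$ and its dfvs $W$ be as in Lemma~\ref{lem:pre}, with $f$ faces of which $d$ are directed. The arcs around a vertex $v$ form maximal blocks of consecutive in-arcs and of consecutive out-arcs. Let $b(v)\ge1$ be the number of in-blocks. Of the $2|E(G)|$ corners of the embedding, $2\sum_v b(v)$ lie between an in-arc and an out-arc. Every face that is not directed has at least two of the other corners. So $|E(G)|\ge\sum_v b(v)+f-d$, and Euler's formula gives
\[
\sum_v\bigl(b(v)-1\bigr)\le 2g-2+d .
\]
Call $v$ special if $v\in W$ or $b(v)\ge2$. The sum of $b(v)$ over the special vertices is $\poly(k)$.

Obtain $D$ by merging each block into a single arc with a binary in-tree or out-tree, drawn near $v$. Now $v$ has $b(v)$ in-arcs that alternate with $b(v)$ out-arcs, and the new vertices have degree three. Deleting $v$ from $G$ corresponds to deleting the in-arcs of $v$ from $D$. Declare the in-arcs of special vertices special. The single in-arc of any other vertex $v$ of $G$ is ordinary and has weight $\omega(v)$. Then (A1) and (A2) hold. Let $M$ consist of the special vertices and the heads of the marked arcs. A dfvs $X$ with $|X|\le k$ gives a solution $F$. If $F'$ dominates $F$, we take as $X'$ the special vertices of $X$ and the heads of the ordinary arcs of $F'$.
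\end{proof}

From now on we fix an instance of Arc Marking. Let $T$ be the set of terminals, and let $n$ be the total number of vertices, arcs and faces of $D$.

\section{Frames}\label{sec:frames}

In this section $F$ is an inclusion-minimal solution and $e\in F$ is an ordinary arc. We construct a subgraph-like structure in $H_F$ that contains $\bar e$ and has few branch points outside $T$. The construction is used only in the analysis.

\begin{definition}
A \emph{network} is a digraph $N$ with a map to $H_F$. Vertices are mapped to faces. Each arc is mapped either to an arc between the images of its ends, or to the common image of its ends, in which case it is a \emph{contact arc}. Every paid arc and every terminal has at most one preimage, which we call by the same name.

A \emph{junction} is a non-terminal vertex whose in-degree or out-degree is not one. The \emph{complexity} of $N$ is the sum of the degrees of its junctions.
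\end{definition}

The \emph{lift} $\wt N$ has a vertex $(x,f)$ for every vertex $x$ of $N$ and every lift $f$ of its image, and its arcs are the lifts of the arcs of $N$. Let $I(N)\subseteq H_1(\wt\Sigma)$ be the span of the classes of the closed undirected walks of $\wt N$. We call $N$ \emph{balanced} if every component of $\wt N$ is strongly connected and the cycles of $\wt N$ positively span $I(N)$. We call $N$ \emph{full} if $\wt N$ is strongly connected and its cycles positively span $H_1(\wt\Sigma)$.

\begin{observation}\label{obs:bal}
If $N$ has a circulation that is positive on all arcs and null-homologous in $\Sigma$, then $N$ is balanced.
\end{observation}
\begin{proof}
The circulation pulls back to a positive null-homologous circulation of $\wt N$. So every arc of $\wt N$ is on a cycle. Adding a large multiple of it to any circulation of $\wt N$ gives a nonnegative circulation in the same class.
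\end{proof}

The goal of the section is the following lemma. We call the network it provides a \emph{frame}.

\begin{lemma}\label{lem:frame}
There is a full network $N$ of bounded complexity that contains $\bar e$, has at most $n^4$ arcs other than contact arcs, and satisfies the following.
\begin{description}
\item[($*$)] Let $C$ be a cycle of $D$ such that $N$ contains $\bar a$ for all $a\in C\cap F$. Then every disc bounded by $C$ contains a terminal of $N$.
\end{description}
\end{lemma}

\subsection{Three Tools}

\begin{lemma}\label{lem:reach}
In $H$, every face reaches a terminal and is reachable from a terminal.
\end{lemma}
\begin{proof}
Let $Q$ be the set of faces reachable from a given face. By (A1) we have $T\neq\emptyset$, so we may assume that $Q$ is not the set of all faces. No free arc leaves $Q$. By (D3), the arcs $a$ with $a^*$ entering $Q$ form a nonzero nonnegative circulation. It contains a cycle, and hence a special arc $a$. The head of $a^*$ is a terminal in $Q$. The other direction is symmetric.
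\end{proof}

\begin{lemma}\label{lem:merge}
Let $J$ be a digraph and $T'\subseteq V(J)$. Suppose that, in $J$, every vertex reaches $T'$ and is reachable from $T'$. Let $R$ be a set of further arcs such that $J+R$ is strongly connected. Then there is a family of paths in $J+R$ such that:
\begin{enumerate}
\item each path has both ends and no inner vertex in $T'$;
\item each arc of $R$ is used at most once in total;
\item the digraph on $T'$ that has an arc for each path is strongly connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider families of walks, called \emph{links}, that use each arc of $R$ at most once in total and such that $J$ plus one arc for each link is strongly connected. The arcs of $R$ form such a family. Choose one with the fewest links and, subject to this, the fewest ends outside $T'$. Let $\Gamma$ be $J$ plus the arcs for these links.

We claim that all ends are in $T'$. By symmetry, suppose that a link $P$ from $x$ to $y$ has $y\notin T'$. Let $Y$ be the set of vertices that reach $y$ in $\Gamma-P$. If $y$ reaches some $z\in T'\cap Y$ in $J$, we can extend $P$ to $z$. Then $x$ still reaches $y$, which contradicts our choice. So $y$ reaches no vertex of $T'\cap Y$ in $J$.

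Some $u\in T'$ reaches $y$ in $J$, and so $u\in Y$. Take a path from $y$ to $u$ in $\Gamma$. It avoids $P$, lies in $Y$, and uses a link. Let $P'$, from $x'$ to $y'$, be the first link it uses. Join $P$, the part of the path from $y$ to $x'$, and $P'$ into a single link that replaces $P$ and $P'$.

In the new digraph $x$ reaches $y'$, then $u$, and then $y$. So $x$ reaches every vertex. Every vertex reaches $x$ or $x'$ without using $P$ or $P'$. Moreover, $x'$ reaches some $z\in T'$ in $J$. Then $y$ also reaches $z$ in $J$, so $z\notin Y$. A path from $z$ to $x$ in $\Gamma$ avoids $P$, so it stays outside $Y$ and also avoids $P'$. Hence the new digraph is strongly connected and has fewer links. This contradiction proves the claim.

Finally, add all paths of $J$ between vertices of $T'$. Split all walks at $T'$, discard the closed pieces, and shorten the others to paths.
\end{proof}

Fix a topological order $<$ of $D-F$. Since $F$ is minimal, it is exactly the set of descending arcs. Let $\hat a=a^*$ if $a$ ascends and $\hat a=\bar a$ if $a$ descends. For a vertex $v$, let
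\begin{align*}
\ell_v^-&=\{\hat a:\text{one end of $a$ is $<v$ and the other is $\ge v$}\},\\
\ell_v^+&=\{\hat a:\text{one end of $a$ is $\le v$ and the other is $>v$}\}.
\end{align*}
By (D4), these \emph{level sets} are Eulerian and null-homologous subgraphs of $H_F$. They differ only in the duals of the arcs at $v$. Let $L_v=\ell_v^-\cup\ell_v^+$ and $I_0=\sum_v I(L_v)$.

\begin{lemma}\label{lem:sweep}
We have $I_0^\perp\subseteq I_0$.
\end{lemma}
\begin{proof}
It suffices to show that $\alpha\cdot\beta=0$ for all $\alpha,\beta\in I_0^\perp$. Give each vertex of $\wt D$ the position of its projection in the order. Fix $v$ and represent $\alpha$ by a circulation of $\wt D$. It pairs to zero with every closed undirected walk of $\wt L_v$. So on the arcs crossed by $\wt L_v$ it agrees with the differences of some function $\psi$ on the faces. Subtracting these differences, as in (D3), gives a representative of $\alpha$ that vanishes on those arcs. Hence $\alpha=\alpha_v^-+\alpha_v^+$, where $\alpha_v^-$ has a representative strictly below $v$ and $\alpha_v^+$ has one strictly above $v$. Split $\beta$ in the same way.

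Let $w$ be the successor of $v$. The class $\alpha_v^--\alpha_w^-=\alpha_w^+-\alpha_v^+$ has a representative strictly above $v$. So it is orthogonal to $\beta_v^-$. In the same way, $\beta_v^--\beta_w^-$ is orthogonal to $\alpha_w^-$. Thus
\[
\alpha_v^-\cdot\beta_v^-=\alpha_w^-\cdot\beta_v^-=\alpha_w^-\cdot\beta_w^- .
\]
This number is $0$ at the first vertex and $\alpha\cdot\beta$ at the last.
\end{proof}

\subsection{A Full Network in Few Layers}

\begin{lemma}\label{lem:layers}
There are networks $N_0\subseteq N_1\subseteq\dots\subseteq N_r$, with $r$ bounded, such that:
\begin{enumerate}
\item $N_0$ is a bounded set of isolated vertices;
\item each $N_j$ is balanced and has a bounded number of components;
\item each non-terminal vertex of $N_j$ outside $N_{j-1}$ has in-degree and out-degree one in $N_j$;
\item $N_r$ is full, contains $\bar e$, and has at most $2n^3$ arcs other than contact arcs.
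\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: choosing level curves.}
The space $I_0$ has bounded dimension. So it is the sum of the spaces $I(B_1),\dots,I(B_m)$ for a bounded number $m$ of graphs, where $B_i$ is a component of some $L_{v_i}$. If $\Sigma$ is the sphere, take $m=0$.

The sum of the indicator vectors of $\ell_{v_i}^-$ and $\ell_{v_i}^+$ is a null-homologous circulation that is positive on $L_{v_i}$. Its restrictions to the components are circulations whose classes sum to zero. By Proposition~\ref{prop:convex}(1), we can add at most $2g$ further components of $L_{v_i}$ to $B_i$ so that a positive combination $y_i$ of their restrictions is null-homologous. Let $U_i$ be the union of these components. Let $S=U_1\cup\dots\cup U_m$ and $I=I(S)$. Since $I\supseteq I_0$, Lemma~\ref{lem:sweep} gives
\begin{equation}\label{eq:coiso}
I^\perp\subseteq I .
\end{equation}

\emph{Step 2: layers for $S$.}
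For each $i$, put one vertex of each component of $U_i$ into $N_0$. If $v_i$ has degree at most three, also put in the faces at $v_i$ that lie in $U_i$. Let $S_i=N_0\cup U_1\cup\dots\cup U_i$. We build $N_{2i}$ so that its non-contact arcs correspond bijectively to the arcs of $S_i$, and any two copies of a face are joined by contact arcs in both directions.

Let $Z=V(S_{i-1})\cup T$. By (A2), every face at $v_i$ that lies in $U_i$ is in $Z$. Take an Euler tour of each component of $\ell_{v_i}^-$ contained in $U_i$. Each remaining arc of $U_i$ joins two faces at $v_i$, and we regard it as a walk by itself. Every tour meets $Z$. Cut the tours at all visits to $Z$, and discard the pieces that are arcs of $S_{i-1}$. The other pieces contain no arc of $S_{i-1}$.

Add each piece to $N_{2i-2}$ as a directed path (or cycle) with new inner vertices. Attach each end to an existing copy of its face, creating a copy only for a terminal that has none. This is $N_{2i-1}$. Adding the missing contact arcs gives $N_{2i}$.

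Property 3 is clear. The pieces of one tour are connected to each other in $N_{2i-1}$, and different tours in one component of $U_i$ are connected through the faces at $v_i$. So every component of $N_{2i-1}$ or $N_{2i}$ meets $N_0$. The circulation $y_i$ is constant on each piece, because it changes value only at faces at $v_i$. Hence it lifts to a nonnegative circulation of $N_{2i-1}$, where contact arcs restore conservation among the copies of a face. By induction, every layer so far has a positive null-homologous circulation. So every layer is balanced by Observation~\ref{obs:bal}. Note that $I(N_{2m})=I$.

\emph{Step 3: the last layer.}
Cut $\Sigma$ along $S$, and let $\Phi$ be one of the resulting surfaces with boundary. Collapse each boundary circle of $\Phi$ to a point, called a \emph{hole}. The vertices of $D$ in $\Phi$, with the arcs not crossed by $S$, form a cellularly embedded digraph in the collapsed surface. The vertices of its dual $J_\Phi$ are the holes and the vertices of $H$ inside $\Phi$. By Observation~\ref{obs:strong}, $J_\Phi$ together with the paid arcs of $F$ inside $\Phi$ is strongly connected.

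Let $T'$ consist of the holes and the terminals inside $\Phi$. By Lemma~\ref{lem:reach}, we can apply Lemma~\ref{lem:merge}. We keep at most one path for each ordered pair in $T'$. A path that starts or ends in a hole is a path of $H_F$ that starts or ends on $S$. For all $\Phi$, add these paths to $N_{2m}$ with new inner vertices, and add all missing terminals. The result is $N_r$, where $r=2m+1$. It satisfies property 3 and has at most $2n^3$ non-contact arcs.

\emph{Step 4: $N_r$ is full.}
If $S$ is empty, then $\Sigma$ is the sphere by \eqref{eq:coiso}, and there is nothing to prove. So let $S$ be nonempty. A closed curve in the preimage of any $\Phi$ can be pushed off $\wt S$. Its class is therefore in $I^\perp\subseteq I$, and any two such classes are orthogonal. It follows that $\Phi$ has genus zero: otherwise it would contain two curves that cross once, and their full preimages would have intersection number $\pm|\Lambda|$. So the homology of $\Phi$ over $\mathbb Z_2$ is generated by its boundary circles.

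We claim that for every undirected walk $Q$ of $\wt H$ between two vertices of $\wt S$, there is a walk of $\wt N_r$ between any copies of the same vertices that differs from $Q$ by a class in $I$. If $Q$ lies in $\wt S$, this holds because the components of $\wt N_{2m}$ are strongly connected. By splitting $Q$, it remains to treat a walk that projects into a single $\Phi$ and has both ends on its boundary.

Using the paths added in Step 3, and moving along boundary circles between them, we get a curve $Q'$ in $\Phi$ that has the same ends as the projection of $Q$ and visits every boundary circle. By inserting turns around boundary circles, we make $Q'$ homologous to that projection over $\mathbb Z_2$. Then $Q'$ lifts to a curve with the same ends as $Q$. The two differ by a closed curve in the preimage of $\Phi$, whose class is in $I$. Finally, replace each move along $\wt S$ by a directed walk, as in the first case. This proves the claim.

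By the claim, all vertices of $\wt N_{2m}$ reach each other in $\wt N_r$. Every other vertex lies on a walk between two of them. So $\wt N_r$ is strongly connected. Every integral homology class is represented by a closed undirected walk of $\wt H$, which we may choose to meet $\wt S$. Modulo $I$, it is therefore the class of a closed walk of $\wt N_r$. The cycles of $\wt N_{2m}$ positively span $I$, so $N_r$ is full.

\emph{Step 5: $N_r$ contains $\bar e$.}
Suppose not. Since $F$ is minimal, some cycle $C$ meets $F$ only in $e$. By (D1), every walk $P$ of $N_r$ has $\langle P,C\rangle\ge0$. The closed walks of $N_r$ positively span $H_1(\Sigma)$, so $C$ is null-homologous by (D2), and hence separating. All free arcs that cross $C$ go from the same side to the other, so both sides contain terminals by Lemma~\ref{lem:reach}. By (D3), a walk of $N_r$ between two such terminals, in the suitable direction, has $\langle P,C\rangle=-1$. This is a contradiction.
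\end{proof}

\subsection{Pruning and Detours}

\begin{lemma}\label{lem:prune}
The network $N_r$ has a full subnetwork of bounded complexity that contains $\bar e$.
\end{lemma}
\begin{proof}
We prove the following by induction on $j$. For every bounded set $X\subseteq V(N_j)$ there is a balanced subnetwork $N'\subseteq N_j$ of bounded complexity such that $X\subseteq V(N')$, $I(N')=I(N_j)$, and each component of $\wt N_j$ contains exactly one component of $\wt N'$. The lemma follows by taking $j=r$, letting $X$ be the ends of $\bar e$, and adding $\bar e$.

For $j=0$ take $N'=N_0$. For $j\ge1$, obtain $B$ from $\wt N_j$ by contracting each component of $\wt N_{j-1}$ to a vertex. There are boundedly many contracted vertices. Every cycle of $B$ has a well-defined class in $I(N_j)/I(N_{j-1})$. These classes positively span the quotient, because $N_j$ is balanced. By Proposition~\ref{prop:convex}(2), we can choose boundedly many cycles of $B$ that do so.

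Extend $X$ to a bounded set $X_1$ that meets every component of $N_j$, every component of $N_{j-1}$, and the projection of every chosen cycle. For each ordered pair of lifts of vertices of $X_1$ in the same component of $\wt N_j$, choose a path in $B$ between their images. Let $E$ be the set of projections of the arcs on the chosen paths and cycles. Each of these visits a contracted vertex at most once. So only boundedly many ends of arcs of $E$ lie in $N_{j-1}$.

Apply the induction hypothesis to these ends together with $X_1\cap V(N_{j-1})$, obtaining $N''$. Let $N'$ be $N''$ with the arcs $E$ and the vertices $X_1$ added. The chosen paths and cycles, and their translates under $\Lambda$, can be completed inside the contracted vertices by walks of $\wt N''$. This gives the required strong connectivity. It also shows that the cycles of $\wt N'$ positively span $I(N_j)$ modulo $I(N_{j-1})$, while those of $\wt N''$ positively span $I(N_{j-1})$.

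By property 3 of Lemma~\ref{lem:layers}, a non-terminal vertex of $N'$ outside $N_{j-1}$ is isolated or has in-degree and out-degree one. So the complexity grows only at the boundedly many ends of $E$ in $N''$, and by a bounded amount.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Start with the network $N$ of Lemma~\ref{lem:prune}. Suppose that ($*$) fails for a cycle $C$ and a disc, and let $Q$ be the set of faces in the disc. By symmetry, assume that the free arcs crossing $C$ leave $Q$. Then every arc of $H_F$ that enters $Q$ is a paid arc of $N$, and there is at least one. Let $Y\ne\emptyset$ be the set of faces of $Q$ in the image of $N$.

Every face of $Q$ is reachable from $Y$ inside $Q$ without using a paid arc of $N$. To see this, take a path of $H_F$ to it from outside $Q$, and keep the part after the last paid arc of $N$. So $Q$ is spanned by disjoint out-trees that are rooted in $Y$ and use no paid arc of $N$.

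For $y\in Y$, Lemma~\ref{lem:reach} gives a terminal $t(y)$ and a path of free arcs from $t(y)$ to $y$. This path lies in $Q$, since no free arc enters $Q$. Let $p(y)$ be the root of the tree containing $t(y)$. Iterating $p$ gives distinct faces $y_1,\dots,y_q\in Y$ with $p(y_i)=y_{i-1}$, where indices are taken modulo $q$. Going from $y_{i-1}$ to $t(y_i)$ in its tree, and then to $y_i$ by free arcs, for all $i$, yields a closed walk inside the disc. It has at most $2n^2$ arcs. Its tree paths lie in different trees, so it uses each paid arc at most once.

Choose a copy of $y_1$ in $N$ and an arc leaving it. Insert the closed walk between the two, using new vertices, and identify repeated copies of terminals. The walk is contractible, so the new network is still full. Its complexity is unchanged, and it has gained a terminal. After at most $n$ such steps ($*$) holds. The number of non-contact arcs is then at most $4n^3\le n^4$.
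\end{proof}

\section{Solving Arc Marking}

Our algorithm tests a candidate only against cycles from polynomially many homology classes. The next lemma shows that this is enough. Let $b$ be $k$ plus the number of special arcs, so that every solution has at most $b$ arcs.

\begin{lemma}\label{lem:short}
In polynomial time we can compute a bounded number of undirected cycles $K_1,\dots,K_p$ of $\wt D$, each with a direction of traversal, with the following property. Let $\Theta$ be the set of vectors $\theta\in\mathbb Z^p$ with $|\theta_i|\le6(4g+b+1)$ for all $i$. If $|F'|\le b$ and $D-F'$ has a cycle, then it has a cycle $C$ such that each component of the preimage of $C$ is homologous to $\sum_i\theta_iK_i$ for some $\theta\in\Theta$.
\end{lemma}
\begin{proof}
We grow a connected subgraph $K$ of $D$, starting from one vertex. Since $D$ is strongly connected, an ear decomposition gives cycles that span $H_1(\Sigma)$. While the undirected cycles of $K$ do not span $H_1(\Sigma)$, take a cycle of $D$ whose class is outside their span. If it is disjoint from $K$, add it together with a shortest path from $K$ to it. Otherwise it splits into arcs of $K$ and ears of $K$, and we add one ear that enlarges the span.

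There are at most $2g$ steps. So $K$ has bounded cyclomatic number and consists of one vertex and at most $4g$ arc-disjoint paths and cycles. All its faces are discs. Indeed, since $K$ is connected, any other face would contain a non-separating curve, and this curve would be orthogonal to all of $H_1(\Sigma)$. Thus $\wt K$ is connected and has bounded cyclomatic number. Let $K_1,\dots,K_p$ be its fundamental cycles with respect to a spanning tree.

The vertices of $K$ are covered by at most $q=4g+b+1$ paths of $K-F'$. Choose a cycle $C$ of $D-F'$ with the fewest arcs outside $K$. Suppose that one of the $q$ paths meets two components of $C\cap K$, first at $x$ and later at $y$. Replacing the part of $C$ from $x$ to $y$ by this subpath gives a closed walk of $D-F'$ with fewer arcs outside $K$. That walk contains a cycle, a contradiction. So $C\cap K$ has at most $q$ components.

If it has none, then $C$ is contractible and we take $\theta=0$. Otherwise each of the at most $q$ parts of $C$ outside $K$ lies in a disc. It is homotopic to a part of the boundary of that disc, which traverses each edge at most twice. So $C$ is homotopic to a closed undirected walk in $K$ that traverses each edge at most $3q$ times. A component of the preimage of $C$ covers $C$ once or twice. It is therefore homotopic to a closed undirected walk in $\wt K$ that traverses each edge at most $6q$ times. Let $\theta_i$ be the net number of traversals of the non-tree edge of $K_i$.
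\end{proof}

We now define the objects that the algorithm enumerates. Fix one lift $\tilde f$ of every face $f$. A walk from $f$ to $f'$ has \emph{voltage} $\lambda\in\Lambda$ if its lift from $\tilde f$ ends in $\lambda\tilde f'$. Let $c$ be one more than the bound on the complexity in Lemma~\ref{lem:frame}.

\begin{definition}
A \emph{pattern} $\Pi$ is a digraph with at most $c$ arcs and no isolated vertices. Some of its vertices are terminals, and each arc carries an element of $\Lambda$.

A \emph{realization} $\rho$ of $\Pi$ maps each vertex to a face, and each terminal to itself. It maps each arc to a walk, possibly empty, of length at most $n^4$ that joins the images of its ends and has the prescribed voltage. These walks consist of free arcs and of paid arcs $\bar a$ with $a$ ordinary.

The \emph{size} and the \emph{weight} of $\rho$ are the number and the total weight of its uses of paid arcs. We write $F(\rho)$ for the set of arcs $a$ such that $\rho$ uses $\bar a$.
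\end{definition}

The \emph{lifted pattern} $\wt\Pi$ has vertex set $V(\Pi)\times\Lambda$. For each arc from $u$ to $v$ that carries $\lambda$, and each $\sigma\in\Lambda$, it has an arc from $(u,\sigma)$ to $(v,\sigma+\lambda)$. Every realization lifts to $\wt\Pi$, and it maps a lifted terminal $(t,\sigma)$ to the face $\sigma\tilde t$, which does not depend on the realization. A \emph{passage} is a cycle of $\wt\Pi$, or a path of $\wt\Pi$ between two lifted terminals.

The \emph{signature} $x(\rho)$ is the integer vector with entries $x_{\varepsilon,i}=\langle\rho(\varepsilon),K_i\rangle$, for all arcs $\varepsilon$ of $\wt\Pi$ and all $i\le p$. Its dimension is bounded. Each passage $Q$ and each $\theta\in\Theta$ define a linear form
\[
f_{Q,\theta}(x)=\sum_{\varepsilon\in Q}\sum_{i=1}^p\theta_i\,x_{\varepsilon,i}.
\]
Fix $\Pi$ and a size $j\le k$. Let $m_{Q,\theta}$ be the minimum of $f_{Q,\theta}(x(\rho))$ over all realizations of $\Pi$ of size $j$. The \emph{type} of such a realization $\rho$ is the vector
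\[
\Bigl(\min\bigl\{f_{Q,\theta}(x(\rho))-m_{Q,\theta},\ k|\Lambda|\bigr\}\Bigr)_{Q,\theta}.
\]

Algorithm~\ref{alg:mark} marks one cheapest realization of each type.

\begin{algorithm}[t]
\caption{Mark$(D,k)$}\label{alg:mark}
\KwIn{An instance of Arc Marking.}
\KwOut{The set $M$ of marked arcs.}
compute $K_1,\dots,K_p$ by Lemma~\ref{lem:short} and set $M:=\emptyset$\\
\ForEach{pattern $\Pi$ and size $j\in\{1,\dots,k\}$}{
  for every attainable signature, compute a minimum-weight realization of $\Pi$ of size $j$ with that signature\\
  group these realizations by type\\
  \ForEach{type}{
    choose a realization $\rho$ of minimum weight in the group\\
    $M:=M\cup F(\rho)$\\
  }
}
\Return{$M$}
\end{algorithm}

\subsection{The Analysis}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:mark} runs in polynomial time and marks $\poly(k)$ arcs.
\end{lemma}
\begin{proof}
We may assume $k\le n$. A pattern is given by a bounded amount of data and a bounded number of terminals. By (A1), there are $\poly(k)$ patterns. For each of them there are $\poly(k)$ forms $f_{Q,\theta}$, and they take integer values on signatures. The type of a realization is determined by the signs of the affine functions $f_{Q,\theta}(x)-m_{Q,\theta}-i$ for $0\le i<k|\Lambda|$. These are $\poly(k)$ functions in bounded dimension. By Proposition~\ref{prop:convex}(3), there are $\poly(k)$ types. Each type contributes at most $k$ arcs.

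For Step 3, describe a walk by its two ends, its length, its voltage, its number of paid arcs, and the pairings of its $|\Lambda|$ lifts with $K_1,\dots,K_p$. There are polynomially many descriptions, and the description of a walk extended by one arc depends only on the old description and that arc. So dynamic programming finds a minimum-weight walk for each description. We then try all choices of one description for each of the at most $c$ arcs of $\Pi$. The numbers $m_{Q,\theta}$ and the types can be read off the list of signatures.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $F$ be an inclusion-minimal solution that contains an unmarked ordinary arc $e$. Then $F$ is dominated by a solution with fewer unmarked ordinary arcs.
\end{lemma}
\begin{proof}
Let $N$ be a frame for $F$ and $e$. The \emph{gadget} is the set of arcs of $N$ that can be reached from $\bar e$ by an undirected walk with no terminal as an inner vertex. The dual of a special arc joins two terminals, so all paid arcs of the gadget come from ordinary arcs.

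Suppress the non-terminal vertices of the gadget that are not junctions, keeping one vertex if nothing else would remain. The result has at most $c$ arcs. Label each of them by the voltage of the walk it represents. This gives a pattern $\Pi$ and a realization $\rho$ with $e\in F(\rho)\subseteq F$. A network contains each paid arc at most once. So the size and the weight of $\rho$ are those of the set $F(\rho)$.

Let $\rho'$ be the realization that the algorithm chooses for the pattern, size and type of $\rho$. Its weight is at most that of $\rho$. Put
\[
F'=(F\setminus F(\rho))\cup F(\rho').
\]
Then $F'$ has fewer unmarked ordinary arcs than $F$, and it dominates $F$ provided that it is a dfas.

Suppose it is not. Take the cycle $C$ of $D-F'$ given by Lemma~\ref{lem:short}. Let $C'$ be a component of its preimage, and let $\theta\in\Theta$ be the corresponding vector. We have $C\cap F\subseteq F(\rho)$. By (D1), a walk of $\wt N$ that avoids the lifted gadget pairs nonnegatively with $C'$.

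We first find a walk $P$ of $\wt N$ with $\langle P,C'\rangle<0$ that is a cycle or a path between terminals.

\begin{itemize}
\item Suppose that $C$ is not contractible. By Lemma~\ref{lem:cover}, $C'$ is not null-homologous. Since $N$ is full, (D2) gives a cycle $P$ as required.
\item Suppose that $C$ is contractible, so that it bounds a disc. By ($*$), every disc bounded by $C$ contains a terminal of $N$. If $\Sigma$ is the sphere, both sides of $C'=C$ therefore contain one. Otherwise $C'$ bounds a lift of the disc, which contains exactly one of the $|\Lambda|>1$ lifts of such a terminal. In both cases $\wt N$ has terminals on both sides of $C'$. Since $\wt N$ is strongly connected, (D3) gives a path $P$ between two of them with $\langle P,C'\rangle=-1$.
\end{itemize}

Cut $P$ at its terminals. Each piece lies entirely inside or entirely outside the lifted gadget. Some piece pairs negatively with $C'$, and it must lie inside. So there is a passage $Q$ with $\langle\rho(Q),C'\rangle\le-1$.

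The circulation $C'-\sum_i\theta_iK_i$ is null-homologous. For every realization $\rho''$ of $\Pi$, the walk $\rho''(Q)$ is closed or has the same ends as $\rho(Q)$. By (D3) there is therefore a number $\kappa$, independent of $\rho''$, such that
\[
\langle\rho''(Q),C'\rangle=f_{Q,\theta}(x(\rho''))+\kappa .
\]
If $\rho''$ has size at most $k$, then $\rho''(Q)$ uses paid arcs at most $k|\Lambda|$ times. So the left side is at least $-k|\Lambda|$, which gives $m_{Q,\theta}+\kappa\ge-k|\Lambda|$. On the other hand, $f_{Q,\theta}(x(\rho))+\kappa\le-1$. Hence
\[
f_{Q,\theta}(x(\rho))-m_{Q,\theta}<k|\Lambda| .
\]
Since $\rho$ and $\rho'$ have the same type, it follows that $f_{Q,\theta}(x(\rho'))=f_{Q,\theta}(x(\rho))$. Thus $\langle\rho'(Q),C'\rangle<0$. By (D1), $C$ contains an arc of $F(\rho')\subseteq F'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:arc}
Algorithm~\ref{alg:mark} solves Arc Marking in polynomial time.
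\end{theorem}
\begin{proof}
Given a solution, choose a dominating solution with the fewest unmarked ordinary arcs and, subject to this, the fewest arcs. It is inclusion-minimal. By Lemma~\ref{lem:exchange} and the transitivity of domination, all its ordinary arcs are marked. Lemma~\ref{lem:size} gives the remaining claims.
\end{proof}

Theorem~\ref{thm:mark} now follows from Theorem~\ref{thm:arc} and Lemma~\ref{lem:reduce}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Compute $M$ by Theorem~\ref{thm:mark}. If $G-M$ has a cycle, the answer is no. Otherwise let $G_M$ be the digraph on $M$ that has an arc $(u,v)$, possibly a loop, whenever $G$ has a nonempty $u$--$v$ walk with no inner vertex in $M$. A subset of $M$ is a dfvs of $G$ exactly when it is a dfvs of $G_M$. So $(G_M,k)$ is an equivalent instance of size $\poly(k)$.

The digraph $G_M$ may have large genus. However, DFVS is NP-complete on planar digraphs: take an instance of planar Vertex Cover \cite{gjs} and replace each edge by two opposite arcs. A polynomial-time reduction therefore turns $(G_M,k)$ into an equivalent planar instance, again of size $\poly(k)$.
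\end{proof}

Theorem~\ref{thm:mark} also covers the arc version of the problem. Subdivide each arc by a vertex of weight one and give the original vertices weight $k+1$. We then obtain $\poly(k)$ arcs that contain a dfas of size at most $k$ whenever one exists.

\section{Conclusion}

We have shown that DFVS has a polynomial kernel on every class of digraphs of bounded genus, and that the underlying marking algorithm respects arbitrary vertex weights. Thus the polynomial kernel for planar digraphs does not depend on the exact duality between acyclicity and strong connectivity. It is enough that the failure of this duality is measured by a space of bounded dimension.

Our argument leaves three questions open. Can the degree of the kernel be made independent of the genus? Does the result extend to non-orientable surfaces, where the dual is only a bidirected graph? Finally, does DFVS have a polynomial kernel on every proper minor-closed class? Our method does not handle even a single apex vertex, because the cycles through it are no longer described by a homology space of bounded dimension.

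\end{document}
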